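\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\tF}{\tilde F}
\newcommand{\tJ}{\tilde J}
\newcommand{\tH}{\tilde H}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A Short Proof of Local Existence and Uniqueness\\ for the Skew Mean Curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

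\begin{abstract}
We give a short proof of Song's theorem that the skew mean curvature flow of a closed codimension two submanifold of Euclidean space is unique and exists for a time controlled by the initial energy. Uniqueness comes from inserting two test fields into the first variation formula, with no Schr\"odinger equation for the difference of two solutions. Existence needs only one Sobolev embedding, for scalar functions on the initial submanifold.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Definition and background}

Let $\Si$ be a compact oriented $n$-manifold without boundary. An immersion $F:\Si\to\R^{n+2}$ has an induced metric $g$, a volume form $d\mu$, a second fundamental form $A$ and a mean curvature vector $H=\Delta_gF$. Its normal planes are oriented, and we write $J$ for their positive rotation by a right angle. Extended by zero on the tangent plane, $J$ is a skew-symmetric matrix that depends smoothly on $dF$. The skew mean curvature flow (SMCF) is the problem
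\begin{equation}\label{e:smcf}
\p_tF=JH,\qquad F(0,\cdot)=F_0 .
\end{equation}
For $n=1$ this is the vortex filament equation. For $n\ge2$ it models vortex membranes in superfluids \cite{Je02} and in ideal fluids \cite{Sh12,Kh12}. It is a quasilinear system of Schr\"odinger type, so there is no dissipation to compensate for a loss of derivatives.

Song and Sun \cite{SS19} constructed local solutions for surfaces in $\R^4$, and Song \cite{So19} proved existence and uniqueness for all $n\ge2$. His existence proof follows the evolution of $\norm{H}_{L^p}$ in order to apply, at each time, Mantegazza's uniform Gagliardo--Nirenberg inequalities for tensors \cite{Ma02}. These rest in turn on the Michael--Simon inequality \cite{MS73}. His uniqueness proof uses parallel transport in the Grassmannian to build an energy with six terms, which compares the Gauss maps, the metrics, the connections, $A$ and $\n A$.

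For $\Si=\R^n$, Huang and Tataru \cite{HT25} proved local well-posedness for large rough data, and uniqueness in the class $C^2$. For uniqueness they reparametrize one solution so that the difference is controlled by its normal component. They then derive a Schr\"odinger-type equation for that component and estimate it in $L^2$. Shao, Zhang and Zhou \cite{SZZ26} have a related estimate for two graphs over a plane in $\R^4$, in which the normal component is taken relative to the average of the graphs.

\subsection{Main results}

Fix $n\ge2$ and $p=n+\delta$ with $0<\delta<1$, and put $k_0=[n/2]+1$. Thus
\[ 2\le n<p<2k_0 .\]
Let $\n$ be the connection on normal-valued tensors, and let $\norm{\cdot}_q$ be the norm of $L^q(d\mu)$. The energy of \cite{So19} is
\[ \E_k(F)=\vol+\norm{H}_p^2+\sum_{l=0}^k\norm{\n^lA}_2^2 .\]
Our purpose is to give a simple proof of the main theorem of that paper.

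\begin{thm}\label{t:main}
For every smooth immersion $F_0:\Si\to\R^{n+2}$, problem \eqref{e:smcf} has a unique smooth solution on $[0,T]\times\Si$, where $T>0$ depends only on $\E_{k_0}(F_0)$. For each $k\ge k_0$ there is a constant $C_k$, depending only on $k$ and $\E_{k_0}(F_0)$, with
\begin{equation}\label{e:main}
\E_k(F(t))\le C_k\,\E_k(F_0),\qquad 0\le t\le T .
\end{equation}
\end{thm}

Uniqueness holds in a larger class. Call a solution \emph{classical} if $F$ and its first spatial derivatives are $C^1$ functions on $[0,T]\times\Si$.

\begin{thm}\label{t:unique}
Two classical solutions of \eqref{e:smcf} with the same initial value coincide. So do two solutions with the same initial value for which $A$, $\n A$ and $\n^2A$ are bounded on $[0,T]\times\Si$.
\end{thm}

\begin{rem}
The second assertion contains the uniqueness theorem of \cite{So19}, which also requires a bound on $\n^3A$ for one of the solutions. The first is an analogue, for compact $\Si$, of the result of \cite{HT25}. What we offer is the proof. Apart from the structure equations of a submanifold, the only substantial result we quote is short-time existence for strongly parabolic systems.
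\end{rem}

Section~\ref{s:exist} proves existence and \eqref{e:main}. Section~\ref{s:unique} proves Theorem~\ref{t:unique}, and so completes the proof of Theorem~\ref{t:main}.

\section{Local existence of SMCF}\label{s:exist}

\subsection{Idea of proof}

As in \cite{SS19,So19}, and in \cite{DW01} for Schr\"odinger maps, we solve the parabolic problem
\begin{equation}\label{e:eps}
\p_tF=J_\vep H,\qquad F(0,\cdot)=F_0,\qquad J_\vep=J+\vep I,\quad 0<\vep\le1,
\end{equation}
and let $\vep\to0$. The task is to bound $\La(t)=\norm{A(t)}_\infty$ independently of $\vep$.

As long as $\int_0^t\La^2\le1$, the norms $\norm{\n^lA}_2$ grow at most by fixed factors, and $g$ remains comparable to the initial metric $g_0$. Morrey's inequality for functions involves no connection, so it passes from $g_0$ to $g$. Together with Hamilton's interpolation inequality, it bounds $\La$ by powers of $\La$ with exponents below one. This closes the argument. In particular, $\norm{H}_p$ is needed only at time zero.

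In this section $C$ depends only on $n$, $p$ and the orders of the derivatives involved, unless another dependence is shown.

\subsection{Two inequalities}

The first inequality comes from the classical monotonicity computation \cite{Al72,MS73}, which we carry out with a Gaussian weight.

\begin{lem}\label{l:morrey}
If $F:\Si\to\R^{n+2}$ is a smooth immersion with $\norm{H}_p\le B$, then every Lipschitz function $f\ge0$ satisfies
\begin{equation}\label{e:morrey}
\norm{f}_\infty\le C(B)\big(\norm{f}_p+\norm{\n f}_p\big).
\end{equation}
\end{lem}

\begin{proof}
Assume $f\not\equiv0$, and translate so that $F=0$ at a maximum point of $f$. For $s>0$ put
\[ \gamma=e^{-|F|^2/2s^2},\qquad I(s)=s^{-n}\int f^p\gamma\,d\mu .\]
Integrating over a small neighbourhood of the maximum point shows that $\liminf_{s\to0}I(s)\ge(2\pi)^{n/2}\norm{f}_\infty^p$. The tangential part $F^\top$ of $F$ has $\dv F^\top=n+\ip{H,F}$. So the divergence theorem for $f^p\gamma F^\top$, together with $|F|\ge|F^\top|$, gives
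\[ I'(s)=s^{-n-1}\int f^p\gamma\Big(\frac{|F|^2}{s^2}-n\Big)d\mu
\ge s^{-n-1}\int f^{p-1}\gamma\,\ip{p\n f+fH,F}\,d\mu .\]
Since $\gamma^{1/p}|F|\le Cs$, H\"older's inequality yields
\[ I'\ge-Cs^{-n/p}I^{1-1/p}M,\qquad M=\norm{\n f}_p+B\norm{f}_\infty .\]
Thus $(I^{1/p})'\ge-Cs^{-n/p}M$. As $p>n$, we can integrate from $0$ to get
\[ \norm{f}_\infty\le s^{-n/p}\norm{f}_p+Cs^{1-n/p}\big(\norm{\n f}_p+B\norm{f}_\infty\big).\]
Choose $s$ with $Cs^{1-n/p}B=1/2$.
\end{proof}

The second inequality is Hamilton's \cite[\S12]{Ha82}. Its constant does not depend on the immersion.

\begin{lem}\label{l:interp}
For a smooth normal-valued tensor $\Phi$, $k\ge1$ and $0\le j\le k$,
\[ \norm{\n^j\Phi}_{2k/j}\le C\norm{\Phi}_\infty^{1-j/k}\norm{\n^k\Phi}_2^{j/k}.\]
\end{lem}

\begin{proof}
Put $a_j=\norm{\n^j\Phi}_{2k/j}$. For $0<j<k$ and $q=2k/j$, integration by parts and H\"older's inequality give
\[ a_j^q\le C\int|\n^{j-1}\Phi|\,|\n^j\Phi|^{q-2}|\n^{j+1}\Phi|\,d\mu\le Ca_{j-1}a_j^{q-2}a_{j+1}.\]
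Hence $a_j^2\le Ca_{j-1}a_{j+1}$. If some $a_j$ vanishes, then so do $a_1,\dots,a_{k-1}$. Otherwise $\log a_j+\frac12j^2\log C$ is convex in $j$. The claim follows in both cases.
\end{proof}

\subsection{Evolution equations}

We quote the following standard fact; see \cite[Chapter 15]{Ta11} or \cite{Hu15}. Let $D$ be the Levi-Civita connection of a fixed metric on $\Si$, and let $f_0:\Si\to\R^N$ be smooth. Suppose that the $N\times N$ matrices $a^{ij}(x,df)$ are smooth for $df$ near $df_0$, and that $\ip{a^{ij}\xi_i\xi_jv,v}>0$ for $\xi,v\ne0$. Then the system $\p_tf=a^{ij}D_iD_jf$ with $f(0)=f_0$ has a smooth solution for a short time.

This applies to $a^{ij}=g^{ij}J_\vep$, for which $\ip{a^{ij}\xi_i\xi_jv,v}=\vep|\xi|_g^2|v|^2$. Since $g^{ij}D_iD_jf=H+df(W)$ for a vector field $W$, the solution satisfies $\p_tf=J_\vep H+\vep\,df(W)$. Composing $f$ with the flow of $-\vep W$ (DeTurck's trick) gives a smooth short-time solution of \eqref{e:eps}.

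The next lemma is from \cite{SS19,So19}, and we include its derivation. We write $\Ga$ for the Christoffel symbols. The sign $*$ denotes contractions formed with the metrics and $J$, with coefficients bounded independently of $\vep$.

\begin{lem}\label{l:evol}
For $0\le\vep\le1$, a smooth solution of $\p_tF=J_\vep H$ satisfies
\begin{equation}\label{e:g}
\p_tg=-2\ip{J_\vep H,A},\qquad \p_td\mu=-\vep|H|^2d\mu,\qquad \p_t\Ga=A*\n A,
\end{equation}
and, for every $l\ge0$,
\begin{equation}\label{e:energy}
\frac{d}{dt}\norm{\n^lA}_2^2\le C\La^2\norm{\n^lA}_2^2 .
\end{equation}
\end{lem}

\begin{proof}
The velocity $V=J_\vep H$ is normal, so $\ip{\p_iV,\p_jF}=-\ip{V,A_{ij}}$. This gives the first formula in \eqref{e:g}. The other two follow from it, because $J$ is skew and is parallel in the normal bundle.

Let $\n_t$ be the normal part of $\p_t$. Differentiating $A_{ij}=\p_i\p_jF-\Ga_{ij}^k\p_kF$ gives $\n_tA=\n^2V+A*A*V$. For a normal field $Y$, comparing the normal parts of $\p_t\p_iY$ and $\p_i\p_tY$ gives $[\n_t,\n_i]Y=A*\n V*Y$. Combining this with \eqref{e:g}, and using the Gauss and Ricci equations, we have for every normal-valued tensor $\Phi$
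\[ [\n_t,\n]\Phi=A*\n A*\Phi,\qquad [\n_i,\n_j]\Phi=A*A*\Phi .\]
The second rule and the Codazzi equation give $\n^2H=\Delta A+A*A*A$. By induction on $l$,
\[ \n_t\n^lA=J_\vep\Delta\n^lA+\sum_{a+b+c=l}\n^aA*\n^bA*\n^cA .\]
Now $\int\ip{J_\vep\Delta\Phi,\Phi}\,d\mu=-\vep\norm{\n\Phi}_2^2\le0$. Taking the variation of $g$ into account, we obtain
\[ \frac{d}{dt}\norm{\n^lA}_2^2\le C\sum_{a+b+c=l}\int|\n^aA|\,|\n^bA|\,|\n^cA|\,|\n^lA|\,d\mu .\]
For $l=0$ this gives \eqref{e:energy} at once. For $l\ge1$, apply H\"older's inequality with exponents $2l/a$, $2l/b$, $2l/c$, $2$, and then Lemma~\ref{l:interp} with $k=l$.
\end{proof}

\subsection{Proof of existence}

Write $E=\E_{k_0}(F_0)$, and let $F$ be a smooth solution of \eqref{e:eps} on a maximal interval $[0,T_\vep)$.

\medskip\noindent\emph{Step 1. The bound for $\La$.}
Let $t$ be a time with $\int_0^t\La^2\le1$. By Lemma~\ref{l:evol},
\begin{equation}\label{e:bounds}
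C^{-1}g_0\le g(t)\le Cg_0,\qquad \vol(t)\le\vol(0),\qquad \norm{\n^lA(t)}_2\le C\norm{\n^lA(0)}_2 .
\end{equation}
Lemma~\ref{l:morrey} applies to $F_0$ with $B=E^{1/2}$. By the first bound in \eqref{e:bounds}, inequality \eqref{e:morrey} then holds for $g(t)$ with a constant $C(E)$. Since $|\n|\Phi||\le|\n\Phi|$, it gives
\begin{equation}\label{e:sup}
\norm{\n^lA}_\infty\le C(E)\big(\norm{\n^lA}_p+\norm{\n^{l+1}A}_p\big),\qquad l\ge0 .
\end{equation}
Recall that $2<p<2k_0$ and $\vol\le E$. H\"older's inequality and Lemma~\ref{l:interp} with $k=jk_0$ give
\begin{equation}\label{e:Lp}
\norm{A}_p\le\La^{1-2/p}\norm{A}_2^{2/p},\qquad
\norm{\n^jA}_p\le C(E)\La^{1-1/k_0}\norm{\n^{jk_0}A}_2^{1/k_0}\quad(j\ge1).
\end{equation}
Taking $l=0$ and $j=1$, and using \eqref{e:bounds}, we find
\[ \La\le C(E)\big(\La^{1-2/p}+\La^{1-1/k_0}\big).\]
Therefore $\La(t)\le K$, where $K$ depends only on $E$.

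Put $T=K^{-2}$. If $\int_0^t\La^2$ reached the value $1$ at a time $t<T$, we would have $1\le K^2t<1$. So $\La\le K$ and \eqref{e:bounds}--\eqref{e:Lp} hold for all $t<\min(T,T_\vep)$. In particular, every $\n^lA$ is bounded on this interval, uniformly in $\vep$.

\medskip\noindent\emph{Step 2. Bounds for the parametrization.}
Cover $\Si$ by finitely many relatively compact charts. By \eqref{e:bounds}, the Jacobian $\p F$ stays in a compact set of matrices of rank $n$. Regard the components of $\n^lA$ as maps into $\R^{n+2}$. The Gauss and Weingarten formulas and \eqref{e:g} read
\begin{equation}\label{e:chart}
\begin{gathered}
\p^2F=A+\Ga*\p F,\qquad
\p(\n^lA)=\n^{l+1}A+\Ga*\n^lA+A*\n^lA*\p F,\\
\Ga(t)=\Ga(0)+\int_0^tA*\n A\,dt',
\end{gathered}
\end{equation}
where the coefficients hidden in $*$ are smooth functions of $\p F$.

Suppose that $\p F$ and all the $\n^lA$ are bounded in the spatial $C^m$ norm, as they are for $m=0$. The last formula then bounds $\Ga$ in $C^m$, and the first two bound $\p F$ and all the $\n^lA$ in $C^{m+1}$. By induction, all spatial derivatives of $F$ are bounded. Equation \eqref{e:eps} then bounds $F$ itself and its time and mixed derivatives. None of these bounds depends on $\vep$.

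\medskip\noindent\emph{Step 3. The limit.}
If $T_\vep\le T$, then by Step 2 $F(t)$ converges smoothly to an immersion as $t\to T_\vep$. Solving \eqref{e:eps} from that immersion would continue $F$ smoothly, contrary to maximality. Hence $T_\vep>T$.

By the Arzel\`a--Ascoli theorem, the solutions converge smoothly on $[0,T]\times\Si$ along a sequence $\vep\to0$. The limit satisfies \eqref{e:bounds} and $\La\le K$, so it is a family of immersions solving \eqref{e:smcf}. Finally, for $k\ge k_0$,
\[ \norm{H(t)}_p^2\le nK^2E^{2/p}\le nK^2E^{2/p-1}\,\E_k(F_0).\]
Together with \eqref{e:bounds}, this proves \eqref{e:main}. \qed

\section{Uniqueness of SMCF}\label{s:unique}

\subsection{Idea of proof}

Given two solutions $F$ and $\tF$, let $u$ be the vector that joins $\tF$ perpendicularly to $F$, and put $\cL=\int|u|^2d\mu$. Measuring the normal distance in $L^2$ is the idea of \cite{HT25}. We do not derive a Schr\"odinger equation for $u$, however, and we differentiate $u$ only once. Instead we use the first variation formula for $F$,
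\begin{equation}\label{e:firstvar}
\int\ip{dY,dF}\,d\mu=-\int\ip{Y,H}\,d\mu,
\end{equation}
with two test fields. The field $Y=\tJ u$ controls the main term of $\cL'$, up to an error $\int|u|\,|du|^2d\mu$. The field $Y=|u|u$ controls that error.

Testing one solution against fields built from the other is a familiar device in weak-strong uniqueness. See \cite{JS15} for the vortex filament equation and \cite{La21} for mean curvature flow.

\subsection{The normal displacement of two solutions}

Let $F,\tF$ be classical solutions with the same initial value. In a chart, consider the equations
\[ \ip{F(t,x)-\tF(t,y),\p_a\tF(t,y)}=0,\qquad a=1,\dots,n,\]
for the unknown $y$. The left sides are $C^1$. At $t=0$, $y=x$ they vanish, and their derivative in $y$ is $-g_0$. The implicit function theorem gives local solutions, which agree on overlaps by its uniqueness assertion. By compactness we obtain $\tau>0$ and a $C^1$ map $\phi:[0,\tau]\times\Si\to\Si$, with $\phi(0,x)=x$, such that
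\[ u=F-G,\qquad G(t,x)=\tF(t,\phi(t,x)),\]
is normal to $\tF$ at $(t,\phi(t,x))$. Self-intersections play no role here.

From now on, every quantity with a tilde is evaluated at $(t,\phi(t,x))$. The functions $u$, $du$ and $J-\tJ$ are continuous and vanish at $t=0$, so we can shrink $\tau$ to make them as small as we need. Constants may now depend on the two solutions, but not on $(t,x)$.

Let $e_1,\dots,e_n$ be a $g$-orthonormal basis at $x$. For a map $Y:\Si\to\R^{n+2}$ write $Y_i=dY(e_i)$. Put
\[ h_{ij}=\tilde A\big(d\phi(e_i),d\phi(e_j)\big),\qquad h=\sum_ih_{ii}.\]
These quantities are bounded.

\begin{lem}\label{l:test}
Let $Y$ be a $C^1$ field that is everywhere normal to $\tF$. Then
\begin{equation}\label{e:wein}
\ip{Y_i,G_j}=-\ip{Y,h_{ij}},
\end{equation}
the component of $Y_i$ tangent to $\tF$ is $O(|Y|)$, and
\begin{equation}\label{e:test}
\int\sum_i\ip{Y_i,u_i}\,d\mu=\int\ip{Y,h-H}\,d\mu .
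\end{equation}
\end{lem}

\begin{proof}
The first two claims follow by differentiating $\ip{Y,\p_a\tF}=0$ along $e_i$. Subtracting the integrated trace of \eqref{e:wein} from \eqref{e:firstvar} gives \eqref{e:test}.
\end{proof}

The next lemma says that the two errors we shall meet contain no term linear in $du$. Let $\perp$ denote projection onto the normal plane of $F$.

\begin{lem}\label{l:quad}
We have
\[ \tH=h+O(|u|+|du|^2),\qquad Ju=(\tJ u)^\perp+O(|u|\,|du|^2).\]
\end{lem}

\begin{proof}
Since $F_i=G_i+u_i$, formula \eqref{e:wein} with $Y=u$ gives
\[ \ip{G_i,G_j}=\delta_{ij}+2\ip{u,h_{ij}}-\ip{u_i,u_j}=\delta_{ij}+O(|u|+|du|^2).\]
So the $G_i$ form a basis of the tangent plane of $\tF$, and $\tH$ is the contraction of $h_{ij}$ with the inverse of this matrix. This proves the first estimate.

For the second, suppose $u\ne0$, and put $\nu_1=u/|u|$ and $\nu_2=\tJ\nu_1$. These vectors are orthonormal and orthogonal to each $G_i$. Hence $\ip{\nu_a,F_i}=\ip{\nu_a,u_i}$, and
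\[ \ip{\nu_a^\perp,\nu_b^\perp}=\delta_{ab}-\sum_i\ip{\nu_a,u_i}\ip{\nu_b,u_i}=\delta_{ab}+O(|du|^2).\]
The normal plane of $F$ has the orthogonal basis $\nu_1^\perp$, $J\nu_1$. If we write $\nu_2^\perp=\alpha\nu_1^\perp+\beta J\nu_1$, the last display gives $\alpha=O(|du|^2)$ and $\beta^2=1+O(|du|^2)$. Moreover $\beta$ has the sign of $\ip{J\nu_1,\tJ\nu_1}$, which is positive because $J-\tJ$ is small. Thus $\nu_2^\perp=J\nu_1+O(|du|^2)$. Multiply by $|u|$.
\end{proof}

\subsection{Estimate of $\cL$}

\begin{prop}\label{p:gronwall}
The function $\cL(t)=\int|u|^2d\mu$ satisfies $\cL'\le C\cL$ on $[0,\tau]$.
\end{prop}

\begin{proof}
The first two formulas of \eqref{e:g} hold for classical solutions, with the same proof, so $d\mu$ does not depend on $t$. We have
\begin{equation}\label{e:ut}
\p_tu=JH-\tJ\tH-d\tF(\p_t\phi),
\end{equation}
and the last term is orthogonal to $u$. Since $J$ and $\tJ$ are skew and $H=H^\perp$, Lemma~\ref{l:quad} gives
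\begin{equation}\label{e:Lprime}
\frac12\cL'=\int\big(\ip{\tJ u,\tH}-\ip{Ju,H}\big)\,d\mu
\le\int\ip{\tJ u,h-H}\,d\mu+C\int|u|\,|du|^2d\mu+C\cL .
\end{equation}

First take $Y=\tJ u$ in Lemma~\ref{l:test}, and split $Y_i$ and $u_i$ into their components normal and tangent to $\tF$. The rotation $\tJ$ is parallel in the normal bundle, so the normal component of $Y_i$ is $\tJ u_i$, which is orthogonal to $u_i$. Both tangential components are $O(|u|)$. Hence $\ip{Y_i,u_i}=O(|u|^2)$, and \eqref{e:test} gives
\[ \int\ip{\tJ u,h-H}\,d\mu\le C\cL .\]

Next take $Y=|u|u$, which is $C^1$. Where $u\ne0$ we have
\[ \ip{Y_i,u_i}=|u|\,|u_i|^2+\frac{\ip{u,u_i}^2}{|u|}\ge|u|\,|u_i|^2,\]
and where $u=0$ we have $Y_i=0$. Since $h-H$ is bounded, \eqref{e:test} gives
\[ \int|u|\,|du|^2d\mu\le C\cL .\]
Inserting the two estimates into \eqref{e:Lprime} finishes the proof.
\end{proof}

\subsection{Proof of uniqueness}

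\begin{proof}[Proof of Theorem~\ref{t:unique}]
Let $F,\tF$ be classical solutions with the same initial value. Since $\cL(0)=0$, Proposition~\ref{p:gronwall} gives $u=0$ on $[0,\tau]$. Then $F=G$, so $F$ and $\tF$ have the same tangent planes at corresponding points. The tangential part of \eqref{e:ut} now says that $\p_t\phi=0$. Hence $\phi(t,x)=x$, and $F=\tF$ on $[0,\tau]$. The same argument can be started at any time $t<T$ at which the solutions agree. By continuity they agree on all of $[0,T]$.

For the second assertion, we check that a solution with $A$, $\n A$ and $\n^2A$ bounded is classical. Use charts in which $F_0$ is $C^2$, for instance those in which it is a graph over a tangent plane. By \eqref{e:g}, $g$ is comparable to $g_0$ and $\Ga$ is bounded. By \eqref{e:chart} with $l=0,1$, the functions $\p F$, $A$ and $\n A$ are then Lipschitz in $x$, uniformly in $t$. Using \eqref{e:chart} again, we see that $\Ga$ and $\p^2F$ are continuous in $x$.

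The velocity $V=JH$ has $\p V=J\n H+A*A*\p F$, so its spatial derivatives up to order two are bounded. Therefore $F$, $\p F$ and $\p^2F$ are Lipschitz in $t$. They are thus continuous in $(t,x)$, and so is $V=\p_tF$. Finally, since $V$ is continuous and $\p^2V$ is bounded, $\p V=\p_t\p F$ is continuous as well.
\end{proof}

\end{document}
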